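\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\sQ}{\mathscr Q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Local smoothing for the complex parabola]
{A short proof of local smoothing estimates for averages over the complex parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local smoothing, averaging operator, complex parabola}
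\subjclass[2020]{42B25}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the $L^p$--$L^q$ local smoothing
theorem of Ham and Ko for the surface $(u,v,u^2-v^2,2uv)$ in $\R^4$, in its
full range of exponents. The multilinear restriction theorem is replaced by an
application of Plancherel's theorem. The decoupling theorem is replaced,
following an idea of Oh, by a count of integer points under a hyperbola. No
stationary phase expansion is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact $k$-dimensional submanifold of $\R^d$. If $S$ is curved,
the average of a function $f$ over $x-tS$ is smoother in $x$ than $f$ is. One
often gains more derivatives by measuring the average jointly in $x$ and $t$.
This additional gain is called local smoothing.

\subsection*{Local smoothing estimates}
The problem goes back to Sogge \cite{So}. It was solved for convex plane curves
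by Guth--Wang--Zhang \cite{GWZ} and for nondegenerate curves in higher
dimensions by Gan--Maldague--Oh \cite{GMO}. For spheres, a solution has
recently been announced in \cite{OAI}. Much less is known when $1<k<d-1$.

Ham and Ko \cite{HK} studied the basic example with $k=2$ and $d=4$, namely
$\Gamma(u,v)=(u,v,u^2-v^2,2uv)$. Identifying $\R^4$ with $\C^2$, this is the
complex parabola $\Gamma(z)=(z,z^2)$. Let $\varphi$ be a smooth function
supported in $[-1,1]^2$, let $\chi$ be a smooth function supported in
$[1/2,4]$, and set
\[
\cA f(x,t)=\chi(t)\int_{\C} f(x-t\,\Gamma(z))\,\varphi(z)\,dz,
\qquad (x,t)\in\C^2\times\R .
\]
We write $\|f\|_{L^p_\gamma}=\|(1-\Delta)^{\gamma/2}f\|_p$. The purpose of this
paper is to give an elementary proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{HK}}]\label{main}
Let $1\le p,q\le\infty$ satisfy
\begin{equation}\label{range}
\frac1q\le\min\Big\{\frac1p,\ \frac12\Big(1-\frac1p\Big),\
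\frac1{3p}+\frac16\Big\}.
\end{equation}
Then, for every $\gamma>\frac2p-\frac5q$,
\[
\|\cA f\|_{L^q(\R^5)}\le C\|f\|_{L^p_\gamma(\R^4)} .
\]
\end{thm}

The threshold $\frac2p-\frac5q$ cannot be lowered \cite[Section 7]{HK}. The
points $(1/p,1/q)$ satisfying \eqref{range} form the quadrilateral with vertices
\begin{equation}\label{vertices}
(0,0),\qquad \big(\tfrac14,\tfrac14\big),\qquad
\big(\tfrac25,\tfrac3{10}\big),\qquad (1,0),
\end{equation}
and only the two middle vertices require work.

The proof in \cite{HK} uses stationary phase to pass to an extension operator
for a conical hypersurface in $\R^5$. It then applies two deep results: the
multilinear restriction theorem of Bennett--Carbery--Tao \cite{BCT}, and the
decoupling theorem of Bourgain--Demeter \cite{BD}, which has to be extended to
the cone. Simpler proofs of the decoupling theorem in $\R^3$ have been given by
Oh \cite{Oh} and Demeter--Wu \cite{DW}, but they do not affect the other steps.
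For related square function estimates, and for local smoothing with a complex
time variable, see \cite{Sc,DLL}; we do not use these results.

Our proof relies only on Plancherel's theorem, changes of variables and
Riesz--Thorin interpolation. It has three parts.

First, the surfaces $x-t\Gamma$ are the graphs $y=aw^2+bw+c$, with $a$ real and
$b,c$ complex. The substitution is of pseudo-conformal type (compare
\cite{Ro}). In the coordinates $(a,b,c)$, parabolic rescaling is an exact
identity, and the cutoffs in $w$ can be taken sharp. Thus the inductions on
scales have no error terms.

Second, we prove a bilinear $L^2\times L^2\to L^{3/2}$ estimate which takes the
place of \cite{BCT}. In a product $u_1u_2u_3$ of three averages we discard the
oscillation of $u_3$ altogether. What remains involves the integrals of
$|u_1|^2$ and $|u_2|^2$ over $3$-planes, and is controlled by the planar change
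of variables of Fefferman \cite{Fe} and Zygmund \cite{Zy}. Such plane integrals
have been studied for other purposes in \cite{PV,BV,BN}. To our knowledge, the
present use of them is new.

Third, we prove the $L^4$ estimate by counting. The idea of cutting a thin
rectangle into much thinner ones, alternately in the two coordinate directions,
is due to Oh \cite{Oh}. We apply it directly to the operator, after freezing
the conical variable as in Pramanik--Seeger \cite{PS}. As in \cite{HK}, the two
estimates are finally combined by the argument of Bourgain--Guth \cite{BG}.

The exact symmetries of the parabola are used throughout. We therefore do not
treat the extension of Theorem \ref{main} to other holomorphic curves
\cite[Theorem 2.1]{HK}, and we do not discuss the maximal estimates of that
paper.

\subsection*{Organization of the paper}
Section \ref{sec:pre} reduces Theorem \ref{main} to an estimate for a model
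operator. The bilinear estimate is proved in Section \ref{sec:bil}, and the
$L^4$ estimate in Section \ref{sec:four}. Section \ref{sec:end} completes the
proof.

\section{Proof of Theorem \ref{main}: Preliminaries}\label{sec:pre}

Integrals over $\C$ are taken with respect to planar Lebesgue measure, and the
Fourier transform in a complex variable is defined by the pairing
$\re(y\eta)$. For a function $f(w,y)$ on $\C^2$, we put
\[
\widetilde f(w,\eta)=(2\pi)^{-2}\int e^{-i\re(y\eta)}f(w,y)\,dy .
\]
We say that $f$ is \emph{supported over} $S\subset\C$ if it vanishes almost
everywhere outside $S\times\C$.

Let $\beta\in C_0^\infty(\C\setminus\{0\})$, and let $\beta(D_y)$ be the
corresponding Fourier multiplier in $y$. It is a convolution in $y$ with a
Schwartz function. For $(a,b,c)\in\R\times\C\times\C$, define
\begin{equation}\label{R}
\begin{aligned}
\cR f(a,b,c)=\cR_\beta f(a,b,c)
&=\int\big(\beta(D_y)f\big)(w,\,aw^2+bw+c)\,dw\\
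&=\iint e^{i\re(\eta(aw^2+bw+c))}\beta(\eta)\widetilde f(w,\eta)\,dw\,d\eta .
\end{aligned}
\end{equation}
When $p<\infty$, it is enough by density to estimate $\cR f$ for bounded $f$ of
compact support. The second integral then converges absolutely.

We localize in $a$ by means of the weight
\[
\omega_T(a)=\Big(\frac{\sin(a/T)}{a/T}\Big)^2,\qquad T>0 .
\]
Note that $\omega_T\le1$, that $\omega_T\ge1/2$ on $[-T,T]$, and that
$\int\omega_T=\pi T$. The norm of $L^q(\omega_T(a)\,da\,db\,dc)$ is denoted by
$\|\cdot\|_{q,T}$.

\begin{defn}
Given $p,q,\beta$ and a bounded measurable set $S\subset\C$, let
\[
\sQ(T;S)=\sup\big\{\|\cR f\|_{q,T}:\ f\text{ is supported over }S,\
\|f\|_p\le1\big\}.
\]
\end{defn}

\begin{thm}\label{model}
Suppose that $p,q$ satisfy \eqref{range}. Then, for all $\beta$, $S$ and
$\epsilon>0$, there is a constant $C$ such that $\sQ(T;S)\le CT^\epsilon$ for
$T\ge1$.
\end{thm}

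Implicit constants may depend on $p,q,\beta,S,\epsilon$ and the cutoffs
$\chi,\varphi$, but never on $T$, $\lambda$ or the functions being estimated.

\subsection*{Reduction to the model operator}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{model}]
Let $P_\lambda$, for dyadic $\lambda\ge1$, be the Littlewood--Paley projection
to the frequencies $\xi=(\zeta,\eta)\in\C^2$ with
$\lambda/2\le|\xi|\le2\lambda$. Since $p\le q$, the remaining low frequencies
are handled by Young's inequality. So it suffices to show that, for every
$\epsilon>0$,
\[
\|\cA P_\lambda f\|_q\lesssim\lambda^{\frac2p-\frac5q+\epsilon}\|f\|_p .
\]

Choose $\beta$ equal to $1$ for $1/10\le|\eta|\le2$. On the support of the
symbol of $(1-\beta(D_y/\lambda))P_\lambda$ we have $|\eta|\le\lambda/10$.
Hence
\[
|\nabla_z\re(\zeta z+\eta z^2)|=|\zeta+2\eta z|\ge\lambda/10,
\qquad z\in\supp\varphi .
\]
By integration by parts, the convolution kernel of
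$\cA(1-\beta(D_y/\lambda))P_\lambda$ is $O(\lambda^{-M}(1+|x|)^{-M})$ for every
$M$, uniformly in $t$. This part is negligible by Young's inequality, and it
remains to prove
\begin{equation}\label{goal}
\|\cA\beta(D_y/\lambda)g\|_q\lesssim
\lambda^{\frac2p-\frac5q+\epsilon}\|g\|_p .
\end{equation}

Write $x=(x_1,x_2)$. The substitution $w=x_1-tz$ gives
\[
\cA\beta(D_y/\lambda)g(x,t)=\int\big(\beta(D_y/\lambda)g\big)
\Big(w,\,x_2-\frac{(x_1-w)^2}t\Big)\,
\frac{\chi(t)}{t^2}\,\varphi\Big(\frac{x_1-w}t\Big)\,dw .
\]
Only the points $w$ with $|w-x_1|\le6$ contribute. Cover the $x_1$-plane by
unit discs with centers in $\Z^2$. By translation invariance and
$\ell^p\subset\ell^q$, we may restrict the norm on the left of \eqref{goal} to
$|x_1|\le1$, and assume that $g$ is supported over $S=\{|w|\le7\}$. For such
$x_1$, expand the amplitude in a Fourier series in $w\in[-4\pi,4\pi]^2$:
\[
\frac{\chi(t)}{t^2}\,\varphi\Big(\frac{x_1-w}t\Big)
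=\sum_{k\in\Z^2}c_k(x_1,t)\,e^{ik\cdot w/4},
\qquad |c_k(x_1,t)|\lesssim(1+|k|)^{-3}.
\]
With $g_k(w,y)=e^{ik\cdot w/4}g(w,y/\lambda)$, we obtain
\[
\cA\beta(D_y/\lambda)g(x,t)=\sum_{k}c_k(x_1,t)\,\cR g_k
\Big(-\frac\lambda t,\ \frac{2\lambda x_1}t,\
\lambda x_2-\frac{\lambda x_1^2}t\Big).
\]
For $1/2\le t\le4$, the argument $(a,b,c)$ of $\cR g_k$ is an injective
function of $(t,x_1,x_2)$ with Jacobian $4\lambda^5t^{-4}$, and
$|a|\le2\lambda$. Since $\|g_k\|_p=\lambda^{2/p}\|g\|_p$, the norm in question
is at most a constant times $\lambda^{2/p-5/q}\sQ(2\lambda;S)\|g\|_p$. Theorem
\ref{model} now gives \eqref{goal}.
\end{proof}

\subsection*{Rescaling and iteration}
We record three simple facts about $\sQ$.

\begin{lem}\label{trivial}
If $\frac1q\le\min\{\frac1p,1-\frac1p\}$, then $\sQ(T;S)\lesssim T^{1/q}$.
\end{lem}

\begin{proof}
H\"older's inequality in $y$ and then in $w\in S$ gives
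$\|\cR f\|_\infty\lesssim\|f\|_p$ for all $p$. For fixed $a$, the change of
variables $(w,\eta)\mapsto(\eta w,\eta)$ in \eqref{R} has Jacobian
$|\eta|^2\sim1$. Hence $\|\cR f(a,\cdot,\cdot)\|_2\lesssim\|f\|_2$ by
Plancherel's theorem, which is the case $p=q=2$. The rest follows by
interpolation.
\end{proof}

\begin{lem}\label{rescale}
Let $w_0,h\in\C$, where $h^2$ is real and nonzero. Then
\[
\sQ(T;w_0+hS)=|h|^{2(1-\frac1p-\frac2q)}\,\sQ(|h|^2T;S).
\]
\end{lem}

\begin{proof}
If $g(w,y)=f(w_0+hw,y)$, then $\|g\|_p=|h|^{-2/p}\|f\|_p$ and
\[
\cR f(a,b,c)=|h|^2\,\cR g\big(h^2a,\ h(b+2aw_0),\ aw_0^2+bw_0+c\big).
\]
The linear map on the right has Jacobian $|h|^4$, and
$\omega_T(a)=\omega_{|h|^2T}(h^2a)$.
\end{proof}

In particular, $\sQ(T;S)$ is invariant under translations of $S$. By the
triangle inequality, it therefore suffices to prove Theorem \ref{model} for a
single rectangle $S$, which may depend on $\epsilon$.

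\begin{lem}\label{iterate}
Let $N>1$ and $A\ge0$. Suppose that $Q\ge0$ is bounded on $[1,N]$, and that
\[
Q(T)\le\tfrac12N^\epsilon\,Q(T/N)+AT^\epsilon,\qquad T\ge N .
\]
Then $T^{-\epsilon}Q(T)$ is bounded on $[1,\infty)$.
\end{lem}

\begin{proof}
The function $m(T)=T^{-\epsilon}Q(T)$ satisfies $m(T)\le\frac12m(T/N)+A$. By
induction, $m\le\max\{2A,\sup_{[1,N]}m\}$.
\end{proof}

\section{A bilinear restriction estimate}\label{sec:bil}

\begin{prop}\label{bilinear}
Let $f_1,f_2$ be supported over bounded sets $S_1,S_2$ with
$\dist(S_1,S_2)>0$. Then, for $\epsilon>0$ and $T\ge1$,
\[
\|\cR f_1\,\cR f_2\|_{3/2,T}\lesssim T^\epsilon\|f_1\|_2\|f_2\|_2 .
\]
\end{prop}

Set $u_j=\cR f_j$ and $F_j=\beta\widetilde f_j$. For a function $G(a,b,c)\ge0$,
we integrate over all the parabolas passing through the point $(w,y)$:
\[
\cB G(w,y)=\iint G(a,\,b,\,y-aw^2-bw)\,\omega_T(a)\,da\,db .
\]
Taking absolute values in the first line of \eqref{R} and using Fubini's
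theorem, we get
\begin{equation}\label{dual}
\int|\cR f|\,G\,\omega_T\,da\,db\,dc
\le\iint|\beta(D_y)f|\,\cB G\,dw\,dy\lesssim\|f\|_2\,\|\cB G\|_2 .
\end{equation}
We shall take $G=|u_1u_2|$. The next lemma estimates $\cB G$ for each fixed
$w$.

\begin{lem}\label{slice}
Let $J(z_1,z_2)=|\im(z_1^2\,\overline{z_2}^{\,2})|$. Then, uniformly in
$w\in\C$,
\begin{multline}\label{slice-est}
\int\cB(|u_1|^2)(w,y)\,\cB(|u_2|^2)(w,y)\,dy\\
\lesssim\int_{\C^4}\min\Big\{T^2,\frac1{J(w_1-w,w_2-w)}\Big\}
\prod_{j=1}^2|F_j(w_j,\eta_j)|^2\,dw_j\,d\eta_j .
\end{multline}
\end{lem}

\begin{proof}
Replace $b$ by $b-2aw$ in the definition of $\cB$. The parabola with
coefficients $(a,b,y-aw^2-bw)$ then becomes $w+z\mapsto az^2+bz+y$. So, by
\eqref{R},
\[
\cB(|u_j|^2)(w,y)=\iint\Big|\iint e^{i\re(\eta_j(a_jz_j^2+b_jz_j+y))}
F_j(w+z_j,\eta_j)\,dz_j\,d\eta_j\Big|^2\omega_T(a_j)\,da_j\,db_j .
\]
Multiply these two identities. In the resulting inner integral over $\C^4$,
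use the variables
\[
\mu=\eta_1+\eta_2,\qquad \zeta_1=\eta_1z_1,\qquad \zeta_2=\eta_2z_2,
\qquad\eta=\eta_1 .
\]
The Jacobian is $|\eta_1\eta_2|^2\sim1$. With $\mathbf a=(a_1,a_2)\in\R^2$,
the phase becomes $\re(y\mu+b_1\zeta_1+b_2\zeta_2)+\mathbf a\cdot\Phi(\eta)$,
where
\[
\Phi(\eta)=\Big(\re\frac{\zeta_1^2}{\eta},\ \re\frac{\zeta_2^2}{\mu-\eta}\Big).
\]
By Plancherel's theorem in $(y,b_1,b_2)$, the left side of \eqref{slice-est}
is a constant multiple of
\[
\int_{\C^3}\int_{\R^2}\Big|\int e^{i\mathbf a\cdot\Phi(\eta)}\psi(\eta)\,
d\eta\Big|^2\omega_T(a_1)\omega_T(a_2)\,d\mathbf a\;d\mu\,d\zeta_1\,d\zeta_2 .
\]
Here $\psi=|\eta_1\eta_2|^{-2}F_1(w+z_1,\eta_1)F_2(w+z_2,\eta_2)$, written in
the new variables.

The components of $\Phi$ are the real parts of holomorphic functions of $\eta$
whose derivatives are $-z_1^2$ and $z_2^2$. Therefore
$|\det\Phi'(\eta)|=J(z_1,z_2)$, which we abbreviate to $J$. After undoing the
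change of variables, \eqref{slice-est} follows once we show that, for fixed
$\mu$ and $\zeta_1,\zeta_2\ne0$,
\begin{equation}\label{planar}
\int_{\R^2}\Big|\int e^{i\mathbf a\cdot\Phi(\eta)}\psi(\eta)\,d\eta\Big|^2
\omega_T(a_1)\omega_T(a_2)\,d\mathbf a
\lesssim\int\min\{T^2,J^{-1}\}\,|\psi(\eta)|^2\,d\eta .
\end{equation}

We split $\psi$ according to the size of $J$. For the part where $J<T^{-2}$,
\eqref{planar} follows from the Cauchy--Schwarz inequality, because
$\supp\psi\subset\supp\beta$ and $\int\omega_T=\pi T$.

Now suppose that $\psi$ vanishes where $J<T^{-2}$. Each level set of either
component of $\Phi$ lies on a circle or a line. Two such curves either meet in
at most two points or coincide. If they coincide, then the gradients of the two
components are parallel along them, so that $J=0$ there. Hence $\Phi$ is at
most two-to-one on $\{J\neq0\}$, and
\[
\int e^{i\mathbf a\cdot\Phi(\eta)}\psi(\eta)\,d\eta
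=\int_{\R^2}e^{i\mathbf a\cdot s}\sum_{\Phi(\eta)=s,\ J\ne0}
\frac{\psi(\eta)}{J}\,ds,
\]
with at most two terms in the sum. Since $\omega_T\le1$, Plancherel's theorem
bounds the left side of \eqref{planar} by a constant times
\[
\int_{\R^2}\sum_{\Phi(\eta)=s,\ J\neq0}\frac{|\psi(\eta)|^2}{J^2}\,ds
=\int\frac{|\psi(\eta)|^2}{J}\,d\eta . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{bilinear}]
We may assume that $\|f_1\|_2=\|f_2\|_2=1$ and $\epsilon<1/3$. For $w_1\in S_1$
and $w_2\in S_2$, write
\[
w=\frac{w_1+w_2}2+\frac{w_1-w_2}2\,z,\qquad z=re^{i\theta}.
\]
Since $(1-z)(1+\bar z)=1-r^2-2ir\sin\theta$, we have
\[
J(w_1-w,w_2-w)=\tfrac14|w_1-w_2|^4\,r\,|1-r^2|\,|\sin\theta| .
\]
It follows that $\int_\C J(w_1-w,w_2-w)^{\epsilon-1}\,dw$ is a constant
multiple of
\[
|w_1-w_2|^{4\epsilon-2}\int_0^\infty r^\epsilon|1-r^2|^{\epsilon-1}\,dr
\int_0^{2\pi}|\sin\theta|^{\epsilon-1}\,d\theta .
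\]
This is bounded, because $0<\epsilon<1/3$ and $\dist(S_1,S_2)>0$. We now use
$\min\{T^2,J^{-1}\}\le T^{2\epsilon}J^{\epsilon-1}$ and integrate
\eqref{slice-est} in $w$. Together with the Cauchy--Schwarz inequality and
$\|F_j\|_2\lesssim1$, this gives
\[
\|\cB(|u_1u_2|)\|_2^2\le\iint\cB(|u_1|^2)\,\cB(|u_2|^2)\,dw\,dy
\lesssim T^{2\epsilon}.
\]
Finally, we apply \eqref{dual} with $G=|u_1u_2|$ and $f=f_1,f_2$ to obtain
\[
\int|u_1u_2|^{3/2}\,\omega_T\le\int(|u_1|+|u_2|)\,|u_1u_2|\,\omega_T
\lesssim T^\epsilon . \qedhere
\]
\end{proof}

\section{The \texorpdfstring{$L^4$}{L4} estimate}\label{sec:four}

\begin{prop}\label{four}
Theorem \ref{model} holds for $p=q=4$.
\end{prop}

Let $K\ge2$ be an integer, and let $N=K^2$. We work with the rectangle
\[
S=\{w:\ 0\le\re w\le1,\ 0\le\im w\le1/K\}
\]
and cut it into the $N$ vertical strips
\[
S_j=\Big\{w\in S:\ \frac{j-1}N\le\re w\le\frac jN\Big\}=\frac jN+\frac iK\,S,
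\qquad 1\le j\le N .
\]
Thus each strip is a copy of $S$, shrunk by the factor $1/K$ and turned through
a right angle. The following lemma is a form of the basic step in \cite{Oh}.

\begin{lem}\label{count}
Suppose that $\supp\beta\subset\{|\eta-1|\le1/N\}$ and $T\ge N$. Let $f$ be
supported over $S$, and let $u_j=\cR(1_{S_j}(w)f)$. Then, with an absolute
constant $C_0$,
\[
\|\cR f\|_{4,T}^4\le C_0\,N\log N\sum_{j=1}^N\|u_j\|_{4,T}^4 .
\]
\end{lem}

\begin{proof}
All constants in this proof are absolute. In \eqref{R}, the frequencies dual to
$\re b$ and to $a$ are $\re(\eta w)$ and $\re(\eta w^2)$. If $w\in S_j$, then
$(\im w)^2\le1/N$. So, for $\eta\in\supp\beta$,
\[
\re(\eta w)=\frac jN+O\Big(\frac1N\Big),\qquad
\re(\eta w^2)=\frac{j^2}{N^2}+O\Big(\frac1N\Big).
\]
The function $\sin(a/T)/(a/T)$ has frequencies in
$[-1/T,1/T]\subset[-1/N,1/N]$, and its product with $u_ju_k$ belongs to
$L^2(\R^5)$ by Lemma \ref{trivial}. By Plancherel's theorem, the integral
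$\int u_ju_k\overline{u_lu_m}\,\omega_T$ therefore vanishes unless
\begin{equation}\label{resonance}
|j+k-l-m|\le C,\qquad |j^2+k^2-l^2-m^2|\le CN .
\end{equation}

Fix $j$. The first condition says that $k=l+m-j+O(1)$. Since
\[
j^2+(l+m-j)^2-l^2-m^2=2(l-j)(m-j),
\]
the second condition then gives $|l-j|\,|m-j|\lesssim N$. There are
$O(N\log N)$ such pairs $(l,m)$ in $[1,N]^2$, and $O(1)$ values of $k$ for each
pair. By symmetry, \eqref{resonance} has $O(N\log N)$ solutions when any one of
the four indices is prescribed. To finish, expand $|\sum_ju_j|^4$ and apply
\[
4|u_ju_ku_lu_m|\le|u_j|^4+|u_k|^4+|u_l|^4+|u_m|^4
\]
to the terms satisfying \eqref{resonance}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
Given $\epsilon>0$, fix $K$ so large that
$(C_0\log N)^{1/4}\le\frac12N^\epsilon$. By a finite smooth partition of unity,
we may assume that $\beta$ is supported in a disc
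$\{|\eta-\rho^2|\le|\rho|^2/N\}$ with $\rho\in\C\setminus\{0\}$. If
$\beta_\circ(\eta)=\beta(\rho^2\eta)$ and $g(w,y)=f(w/\rho,y/\rho^2)$, then
\[
\cR_\beta f(a,b,c)=|\rho|^{-2}\,\cR_{\beta_\circ}g(a,\rho b,\rho^2c).
\]
So we may also assume that $\rho=1$. As noted after Lemma \ref{rescale}, it
suffices to bound $\sQ(T;S)$ for the rectangle $S$ above.

Lemma \ref{rescale}, with $h=i/K$ and $p=q=4$, gives
$\sQ(T;S_j)^4=N^{-1}\sQ(T/N;S)^4$. Hence, for $T\ge N$ and $f$ supported over
$S$, Lemma \ref{count} yields
\[
\|\cR f\|_{4,T}^4\le C_0\log N\ \sQ(T/N;S)^4\sum_{j=1}^N\|1_{S_j}(w)f\|_4^4 .
\]
The last sum equals $\|f\|_4^4$. Therefore
$\sQ(T;S)\le\frac12N^\epsilon\sQ(T/N;S)$, and the proposition follows from
Lemmas \ref{trivial} and \ref{iterate}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:end}

By the reduction in Section \ref{sec:pre}, only Theorem \ref{model} remains to
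be proved. We use the bilinear form of the Riesz--Thorin theorem
\cite[Theorem 4.4.1]{BL}. It states that a bilinear map which is bounded from
$L^{p_i}\times L^{p_i}$ to $L^{r_i}$ with norm $M_i$, where
$1\le p_i,r_i<\infty$ and $i=0,1$, is bounded from $L^p\times L^p$ to $L^r$
with norm at most $M_0^{1-\theta}M_1^\theta$. Here $0<\theta<1$,
$\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ and
$\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$.

\begin{proof}[Proof of Theorem \ref{model}]
By interpolation, it suffices to consider the four vertices \eqref{vertices}.
Lemma \ref{trivial} covers $(0,0)$ and $(1,0)$, and Proposition \ref{four}
covers $(1/4,1/4)$. So let $p=5/2$ and $q=10/3$. Note that $p\le q$ and
$1-\frac1p-\frac2q=0$.

Take $S=[0,1]^2$ and fix an integer $K\geq3$ with $K^{2\epsilon}\ge18$. Divide
$S$ into $K^2$ squares $\tau$ of side length $1/K$. Let $f$ be supported over
$S$ with $\|f\|_p\le1$, and set $f_\tau=1_\tau(w)f$ and $u_\tau=\cR f_\tau$. At
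a given point $(a,b,c)$, choose $\tau$ for which $|u_\tau|$ is largest. At most
nine squares $\tau'$ touch $\tau$, and all the others satisfy
$|u_{\tau'}|\le|u_\tau u_{\tau'}|^{1/2}$. Thus
\begin{equation}\label{dichotomy}
|\cR f|\le9\max_\tau|u_\tau|
+\sum_{\dist(\tau,\tau')\ge1/K}|u_\tau u_{\tau'}|^{1/2}.
\end{equation}

For the first term, Lemma \ref{rescale} with $h=1/K$ and the inclusion
$\ell^p\subset\ell^q$ give
\[
\big\|\max_\tau|u_\tau|\big\|_{q,T}
\le\Big(\sum_\tau\|u_\tau\|_{q,T}^q\Big)^{\frac1q}
\le\sQ(T/K^2;S)\Big(\sum_\tau\|f_\tau\|_p^p\Big)^{\frac1p}\le\sQ(T/K^2;S).
\]

For the second term, fix a separated pair $\tau,\tau'$, and consider the
bilinear map $(f,g)\mapsto\cR f_\tau\,\cR g_{\tau'}$. By Proposition
\ref{bilinear}, it maps $L^2\times L^2$ to $L^{3/2}(\omega_T)$. By Proposition
\ref{four} and H\"older's inequality, it maps $L^4\times L^4$ to
$L^2(\omega_T)$. Both norms are $O(T^{2\epsilon})$. Interpolating with
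$\theta=2/5$, we find that it maps $L^{5/2}\times L^{5/2}$ to
$L^{5/3}(\omega_T)$ with norm $O(T^{2\epsilon})$. Consequently,
\[
\big\||u_\tau u_{\tau'}|^{1/2}\big\|_{q,T}
=\|u_\tau u_{\tau'}\|_{5/3,T}^{1/2}\lesssim T^\epsilon .
\]

Inserting these two bounds in \eqref{dichotomy}, we obtain
\[
\sQ(T;S)\le9\,\sQ(T/K^2;S)+AT^\epsilon,\qquad T\ge K^2,
\]
where $A$ depends only on $K$, $\beta$ and $\epsilon$. Since
$9\le\frac12K^{2\epsilon}$, Lemmas \ref{trivial} and \ref{iterate} with $N=K^2$
give $\sQ(T;S)\lesssim T^\epsilon$. This proves Theorem \ref{model}, and hence
Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} D. Beltran and L. Vega,
\emph{Bilinear identities involving the $k$-plane transform and Fourier
extension operators}, arXiv:1907.11456.

\bibitem{BCT} J. Bennett, A. Carbery and T. Tao,
\emph{On the multilinear restriction and Kakeya conjectures},
Acta Math. \textbf{196} (2006), 261--302.

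\bibitem{BN} J. Bennett and S. Nakamura,
\emph{Tomography bounds for the Fourier extension operator and applications},
arXiv:2001.01674.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om,
\emph{Interpolation spaces. An introduction}, Springer, Berlin, 1976.

\bibitem{BD} J. Bourgain and C. Demeter,
\emph{Decouplings for curves and hypersurfaces with nonzero Gaussian
curvature}, J. Anal. Math. \textbf{133} (2017), 279--311.

\bibitem{BG} J. Bourgain and L. Guth,
\emph{Bounds on oscillatory integral operators based on multilinear estimates},
Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{DW} C. Demeter and S. Wu,
\emph{Restriction and decoupling estimates for the hyperbolic paraboloid in
$\R^3$}, arXiv:2505.09037.

\bibitem{DLL} B. Deng, J. Li and Y. Liu,
\emph{Equivalent algebraic characterizations of local smoothing estimates},
arXiv:2612.13529.

\bibitem{Fe} C. Fefferman,
\emph{Inequalities for strongly singular convolution operators},
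Acta Math. \textbf{124} (1970), 9--36.

\bibitem{GMO} S. Gan, D. Maldague and C. Oh,
\emph{Sharp local smoothing estimates for curve averages}, arXiv:2507.09696.

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang,
\emph{A sharp square function estimate for the cone in $\R^3$},
Ann. of Math. (2) \textbf{192} (2020), 551--581.

\bibitem{HK} S. Ham and H. Ko,
\emph{Local smoothing and maximal estimates for average over surfaces of
codimension $2$ in $\R^4$}, arXiv:2507.22695.

\bibitem{Oh} C. Oh,
\emph{On decoupling and restriction estimates}, arXiv:2503.14276.

\bibitem{OAI} OpenAI,
\emph{Local smoothing for the Euclidean wave equation}, preprint, October 2026,
\texttt{github.com/openai/math}.

\bibitem{PV} F. Planchon and L. Vega,
\emph{Bilinear virial identities and applications},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.

\bibitem{PS} M. Pramanik and A. Seeger,
\emph{$L^p$ regularity of averages over curves and bounds for associated
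maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

\bibitem{Ro} K. M. Rogers,
\emph{A local smoothing estimate for the Schr\"odinger equation},
Adv. Math. \textbf{219} (2008), 2105--2122.

\bibitem{Sc} R. Schippa,
\emph{Square function estimates for cones over quadratic manifolds},
arXiv:2502.13275.

\bibitem{So} C. D. Sogge,
\emph{Propagation of singularities and maximal functions in the plane},
Invent. Math. \textbf{104} (1991), 349--376.

\bibitem{Zy} A. Zygmund,
\emph{On Fourier coefficients and transforms of functions of two variables},
Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
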